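\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\md}{{\mathrm d}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\begin{center}
{\LARGE Hamiltonian cosmological perturbation theory with inverse-triad
corrections beyond linear order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Inverse-triad corrections of loop quantum gravity admit anomaly-free
cosmological perturbation equations at linear order. It is determined here
which of these systems remain consistent at second order. Holonomy corrections
may be present, and the new counterterms and structure functions may contain
any finite number of spatial derivatives. An extension around de Sitter
solutions exists if and only if a redefinition of the triad removes the
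inverse-triad corrections. Without holonomy corrections the theory is then
general relativity in other variables. In all other cases, counterterms on
rolling backgrounds must diverge as a generic de Sitter solution is approached.
\end{abstract}

\section{Introduction}

Cosmological perturbation equations outnumber the fields they govern, and they
are compatible with one another only because the constraints are first class.
Any quantum correction to the Hamiltonian has to respect this property.
Bojowald, Hern\'andez, Kagan, Singh and Skirzewski \cite{Source} derived linear
equations with inverse-triad corrections in longitudinal gauge and left their
covariance for later study. Counterterms that close the algebra were found to
first order in the corrections in \cite{BHKS1,BHKS2}. The anomaly equations
were then solved exactly, also with holonomy corrections \cite{CLB} and with
spatial curvature \cite{Han}; see \cite{BDD} for a recent general
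parameterization. All these results concern linear inhomogeneities.
Inverse-triad corrections have nevertheless been used for non-Gaussianity
\cite{Li} as well as for spectra and observational bounds \cite{BC,BCT,Roy},
which presupposes that the linear equations approximate a consistent non-linear
system.

We show that for local first-class constraints on the classical phase space,
regular at de Sitter solutions, this is the case only if the inverse-triad
corrections are a change of variables. Let $\alpha$, $\nu$ and $\sigma$ correct
the gravitational background Hamiltonian, the kinetic term and the gradient term
of a scalar field, and let $v$ be the background volume. At linear order the
three functions can be chosen independently. At second order they must satisfy
\begin{equation}\label{main}
 \frac{\md}{\md v}\frac{v}{\sqrt\nu}=\frac1{\sqrt\alpha}\,,\qquad \sigma^3=\nu\,,
\end{equation}
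and the theory is then general relativity with volume $v/\sqrt\nu$. The
constraints of \cite{BHKS1,BHKS2} and of \cite{Han} pass the test only if all
their corrections vanish. No ansatz for the cubic Hamiltonian is needed, because
it drops out of one combination of the consistency conditions. The precise
statements are Theorems~\ref{T1} and \ref{T2}.

\section{Variables and Equations}

\subsection{Perturbed canonical variables}

We set $8\pi G=1$. The background is flat, with triad $\bar p\delta^a_i$,
extrinsic curvature $\bar k\delta_a^i$, and a scalar field $\bar\varphi$ with
momentum $\bar\pi$ and potential $V$. With $v=\bar p^{3/2}$, the momentum of
$\ln v$ is $P=-2\bar p\bar k$. The background constraint is
\begin{equation}\label{H0}
 c(v)\left(\tfrac12e(v)\bar\pi^2+V(\bar\varphi)-\rho(v,P)\right)=0\,,\qquad
 e=\frac{\nu(v)}{v^2}\,,
\end{equation}
where $c=\bar Nv$ contains the lapse and $\nu$ is called $D$ in \cite{Source}.
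If there are only inverse-triad corrections,
\begin{equation}\label{pure}
 \rho=\frac{3\alpha(v)P^2}{4v^2}\,,\qquad \alpha\to1\ \mbox{ for }v\to\infty\,.
\end{equation}
To include holonomy corrections we allow any smooth $\rho(v,P)$. We work on an
expanding branch on which $(v,\rho)$ are coordinates, with $v>v_0$ and $\rho$ in
an open interval of positive numbers. Since $\dot{\bar\varphi}=ce\bar\pi$ and
$\dot{\bar\pi}=-cV_{,\varphi}$, any function $F(v,\rho)$ evolves by
\begin{equation}\label{Fdot}
 \dot F=\dot v\left(F_{,v}+\tfrac12\bar\pi^2e_{,v}F_{,\rho}\right),
\end{equation}
where $\dot v>0$ depends only on $v$ and $\rho$.

After the Gauss constraint has been solved, $\delta E$ and $\delta K$ are
symmetric matrices. We define canonical pairs $(y,Y)$ and $(h_{ab},\Pi^{ab})$,
the second one trace-free, by
\begin{equation}
 \delta E=\bar p\left(\tfrac23y\,{\bf 1}-h\right),\qquad
 \bar p\,\delta K+\bar k\,\delta E=-\tfrac12Y\,{\bf 1}+\Pi\,.
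\end{equation}
The spatial metric is $q_{ab}=\bar p(\delta_{ab}+\frac23y\delta_{ab}+2h_{ab})$.
Beyond first order we take these fields to be exactly linear in the
perturbations of $q_{ab}$ and of its momentum $\pi^{ab}$. Other local choices
only redefine the counterterms introduced later. The matter pair is
$(\chi,\delta\pi)$ with $\chi=\delta\varphi$.

\subsection{Constraints}\label{class}

As in \cite{BHKS1,CLB,Han}, the diffeomorphism constraint is the classical one,
$D_a=D_a^{(1)}+D_a^{(2)}$. With
\begin{equation}
 \hat Y=Y-Py\,,\qquad \hat\pi=\delta\pi-\bar\pi y\,,\qquad
 r=\partial^a\partial^bh_{ab}-\tfrac23\nabla^2y\,,
\end{equation}
its linear part is
\begin{equation}\label{D1}
 D^{(1)}_a=-\partial_a(\hat Y-\bar\pi\chi)-\partial^b\Pi_{ab}\,.
\end{equation}
A vector field $\xi^a$ shifts $(y,Y,\delta\pi)$ by
$(1,P,\bar\pi)\,\partial_a\xi^a$ and $h_{ab}$ by
$\partial_{\langle a}\xi_{b\rangle}$, where brackets denote the symmetric
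trace-free part. It leaves invariant $\hat Y$, $\hat\pi$, $\chi$, $\Pi$ and the
linearized Ricci tensor $R_{ab}$, whose trace is $2r$.

The linear Hamiltonian constraint and the quadratic Hamiltonian have the form
\begin{align}
 C^{(1)}&=3HY+b\bar\pi\,\delta\pi+wV_{,\varphi}\chi+\cdots,\label{ansC}\\
 \cH^{(2)}&=\frac12\int\md^3x\left(-AY^2+A_T\Pi^{ab}\Pi_{ab}
 +A_\varphi\delta\pi^2+B_\varphi(\nabla\chi)^2
 +MV_{,\varphi\varphi}\chi^2+\cdots\right).\label{ansH}
\end{align}
The dots stand for all rotation-invariant terms of two kinds: terms without
derivatives that contain a factor $y$ or $h$, and terms with two derivatives
that contain only $y$ and $h$. Coefficients of the first kind are arbitrary
functions of the background. All other coefficients, including $H$, $b$ and
$w$, are smooth functions of $(\bar p,\bar k)$ that do not depend on the choice
of potential.

This class contains the expanded Hamiltonian of \cite{Source} and the
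constraints of \cite{BHKS1,BHKS2}, as well as the flat limit of \cite{Han}. It
also contains the solutions of \cite{CLB} in which $\nu$ depends only on the
triad.\footnote{Where these papers display the gravitational gradient term only
for scalar modes, its completion to all modes by diffeomorphism invariance is
understood.}

A dot will denote the total time derivative, generated by the background motion
and by $\cH^{(2)}$. The linear theory is {\em anomaly-free} if
\begin{equation}\label{lin}
 \{C^{(1)},D_a^{(1)}\}=0\,,\qquad \dot D_a^{(1)}=0\,,\qquad
 \dot C^{(1)}=\Omega\,\partial^aD_a^{(1)}
\end{equation}
on all background solutions and for all potentials, with some background
function $\Omega$. These are the deformed hypersurface-deformation brackets,
evaluated where (\ref{H0}) holds. The bracket $\{C^{(1)},C^{(1)}\}$ vanishes by
antisymmetry and isotropy.

\section{Linear perturbation}

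We first need the general solution of (\ref{lin}). Exact solutions under the
stronger requirement of closure off the background constraint surface were
given in \cite{CLB,Han}. The following derivation covers them and gives a form
suited to the next order.

\subsection{Equations of motion}

The first condition in (\ref{lin}) says that $C^{(1)}$ is built from invariants,
\begin{equation}\label{C1}
 C^{(1)}=3H\hat Y+b\bar\pi\hat\pi+wV_{,\varphi}\chi-g\,r\,.
\end{equation}
The second condition gives
\begin{align}
 \cH^{(2)}=B_TW+\frac12\int\md^3x\,\Big(&-A\hat Y^2+A_T\Pi^{ab}\Pi_{ab}
 +A_\varphi\hat\pi^2+B_\varphi(\nabla\chi)^2\nonumber\\
 &+MV_{,\varphi\varphi}\chi^2+2cV_{,\varphi}y\chi-\dot Py^2\Big)\,,\label{H2}
\end{align}
where $W$ is the quadratic part of $-\frac12\int\sqrt{\det q}\,R$ for the metric
$q_{ab}/\bar p$. Indeed, (\ref{H2}) generates
\begin{equation}\label{eom}
\begin{aligned}
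 \dot y&=-A\hat Y\,,&
 \dot{\hat Y}&=A_\varphi\bar\pi\hat\pi-cV_{,\varphi}\chi+\tfrac13B_Tr\,,\\
 \dot h_{ab}&=A_T\Pi_{ab}\,,\qquad&
 \dot\Pi_{ab}&=-B_TR_{\langle ab\rangle}\,,\\
 \dot\chi&=A_\varphi\hat\pi\,,&
 \dot{\hat\pi}&=A\bar\pi\hat Y-MV_{,\varphi\varphi}\chi+B_\varphi\nabla^2\chi\,,
\end{aligned}
\end{equation}
which preserve (\ref{D1}) because
$\partial^bR_{\langle ab\rangle}=\frac13\partial_ar$.

Any other solution with the same coefficients in (\ref{ansH}) differs from
(\ref{H2}) by a functional that commutes with $D_a^{(1)}$. Its two-derivative
part is a multiple of $W$, by the uniqueness of the Fierz--Pauli form. The rest
is $\int(y\,l+\kappa_1h\cdot h+\kappa_2h\cdot\Pi)$ with $l$ linear in
$(y,Y,\chi,\delta\pi)$. Varying it with $\xi^a$ gives $\kappa_1=\kappa_2=0$ and
$l=-y\,l(1,P,0,\bar\pi)$, hence $l=0$.

Classically, for $c=v$, one has $\frac23A=A_T=A_\varphi=b=1/v$, $M=w=v$,
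$B_T=B_\varphi=g=v^{1/3}$ and $3H^2=\rho$. We assume that these ten
coefficients remain positive in the region considered.

\subsection{Anomaly cancellation}

Differentiate (\ref{C1}) using (\ref{eom}), which implies
$\dot r=A_T\partial^a\partial^b\Pi_{ab}+\frac23A\nabla^2\hat Y$. Comparing
coefficients in the third condition of (\ref{lin}) gives
\begin{gather}
 \Omega=gA_T=\tfrac23gA=bB_\varphi\,,\qquad
 3\dot H=-bA\bar\pi^2\,,\qquad \dot g=HB_T\,,\label{an1}\\
 (\dot b+3HA_\varphi)\bar\pi=(bc-wA_\varphi)V_{,\varphi}\,,\qquad
 (\dot w-3Hc)V_{,\varphi}=(bM-wce)\bar\pi V_{,\varphi\varphi}\,.\label{an2}
\end{gather}
At fixed $(v,\rho)$ the quantities $\bar\pi$, $V_{,\varphi}$ and
$V_{,\varphi\varphi}$ are independent, so both sides of each equation in
(\ref{an2}) vanish. By (\ref{Fdot}), the equation for $\dot H$ gives $H=H(\rho)$
and $e_{,v}\neq0$. The equations for $\dot g$, $\dot b$ and $\dot w$ then show
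that $g$, $b$ and $w$ depend only on $v$, and that $\dot b/b=-\dot w/w$.

We normalize $C^{(1)}$ by a constant so that $bw=1$, and choose the time
coordinate so that $c=w$. Define
\begin{equation}
 n=w^2e\,,\qquad \hat n=-\tfrac12w^3e_{,w}=n-\tfrac12wn_{,w}\,,\qquad
 \omega=\frac{\md(3H^2)}{\md\rho}\,.
\end{equation}
Then (\ref{an1}) and (\ref{an2}) are equivalent to
\begin{equation}\label{sol}
\begin{gathered}
 \dot w=3H(\rho)w\,,\qquad A_\varphi=\frac1w\,,\qquad
 B_\varphi=w\Omega=\omega\hat ng\,,\qquad M=wn\,,\\
 A_T=\tfrac23A=\frac{\omega\hat n}{w}\,,\qquad B_T=3wg_{,w}\,.
\end{gathered}
\end{equation}
Thus $w$ plays the role of the volume. Holonomy corrections are contained in
$H(\rho)$; the usual choice has $\omega=1-2\rho/\rho_{\rm c}$ \cite{CMBG}. What
remains of the inverse-triad corrections is the pair of free functions $n(w)$
and $g(w)$, with classical values $1$ and $w^{1/3}$.

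We say that a function tends to a limit {\em smoothly} if, in addition, all its
derivatives by the logarithm of its argument tend to zero. Our last assumption
is the classical limit at large volume:
\begin{equation}\label{limit}
 \nu\,,\ \ w/v\,,\ \ g/v^{1/3}\ \to\ 1\quad\mbox{smoothly as }v\to\infty\,.
\end{equation}
It holds for the usual expansions in inverse powers of $\bar p$, and it implies
$n,\hat n\to1$ and $\omega>0$.

In the case (\ref{pure}) we have $\dot v=c\sqrt{3\alpha\rho}$, so that
$\sqrt\alpha\,w_{,v}=3H/\sqrt{3\rho}$. The two sides depend on different
variables and therefore equal one. The full coefficient of the matter gradient
term at $\bar N=1$ is $\sigma v^{1/3}=vB_\varphi/w$. Hence
\begin{equation}\label{dict}
 3H^2=\rho\,,\qquad \omega=1\,,\qquad w_{,v}=\alpha^{-1/2}\,,\qquad
 \nu=\frac{v^2n}{w^2}\,,\qquad \sigma=\frac{v^{2/3}\hat ng}{w}\,.
\end{equation}
In particular, (\ref{lin}) imposes no equation relating $\alpha$, $\nu$ and
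$\sigma$.

\subsection{Gauge-invariant equations}

Let $u=\bar\pi/w$ and $r=2\nabla^2\psi$. The constraint $C^{(1)}$, smeared with
$\delta N$, shifts $\psi$ by $-H\delta N$ and $\chi$ by $u\,\delta N$. So
$\cR=\psi+H\chi/u$ is gauge invariant where $u\ne0$. We have
$\dot H=-\frac12\omega\hat nu^2$ and, by the diffeomorphism constraint,
$\dot\psi=\frac12\omega\hat nu\chi$. Thus $\dot\cR=H(\chi/u)^{\displaystyle\cdot}$,
and $C^{(1)}=0$ becomes
\[
 \frac{wu^2}{H^2}\dot\cR=\frac{gr}{H}-3(\hat Y-\bar\pi\chi)\,.
\]
Differentiating once more, and restricting (\ref{eom}) to tensor modes, gives
\begin{equation}\label{MS}
 \frac{\md}{\md t}\left(\frac{wu^2}{H^2}\dot\cR\right)
 =\omega\hat ng\,\frac{u^2}{H^2}\nabla^2\cR\,,\qquad
 \frac{\md}{\md t}\left(\frac{w\dot h_{ab}}{\omega\hat n}\right)
 =3wg_{,w}\nabla^2h_{ab}\,.
\end{equation}
Inverse-triad corrections therefore affect the spectra only through $n$ and $g$.

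\section{Covariance at second order}

\subsection{Consistency conditions}

Fix a background solution. At the next order we add a quadratic density
$C^{(2)}$ to the constraint and the integral $\cH^{(3)}$ of a cubic density to
the Hamiltonian. We require only that they be {\em local}: polynomials in the
perturbations and finitely many of their spatial derivatives, whose coefficients
are smooth functions of time. They may depend on the background and the
potential in any way. They need not be isotropic, and $C^{(2)}$ need not be
related to the density of $\cH^{(2)}$.

We call $(C^{(2)},\cH^{(3)})$ a {\em second-order extension} if
\begin{equation}\label{second}
 \dot D_a^{(2)}+\{D_a^{(1)},\cH^{(3)}\}=0\,,\qquad
 \dot C^{(2)}+\{C^{(1)},\cH^{(3)}\}=\Omega\,\partial^aD_a^{(2)}
\end{equation}
for all fields with $C^{(1)}=D^{(1)}_a=0$.

These conditions hold for any local first-class completion, however its algebra
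is deformed. In such a completion the time derivatives of $C$ and $D_a$ are
field-dependent differential operators applied to $C$ and $D_a$. The
field-independent parts of these operators are fixed by (\ref{lin}), because the
four linear constraints are independent at every wave vector ${\bf k}\ne0$. At
quadratic order the other parts act on $C^{(1)}$ or $D^{(1)}_a$ and drop
out.\footnote{If the background is treated as a set of phase-space variables on
a torus, as in \cite{Source,BHKS1}, back-reaction adds only spatially constant
terms at this order. They vanish when smeared with multipliers of zero mean, and
the same local identities result. Being local, the identities can be evaluated
on fields on ${\mathbb R}^3$.}

\subsection{A conserved charge}

For a constant $H_*>0$ and rapidly decreasing perturbations, define
\begin{equation}
 Q=\int\md^3x\left(x^aD_a^{(2)}-\frac{C^{(2)}}{H_*}\right),\qquad
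 L=\int\md^3x\left(x^aD_a^{(1)}-\frac{C^{(1)}}{H_*}\right).
\end{equation}
On solutions of the linear equations and constraints, (\ref{second}) gives the
first of the following identities. The second comes from (\ref{D1}) and
(\ref{C1}) by partial integration:
\begin{equation}\label{Qdot}
 \dot Q=-\{L,\cH^{(3)}\}\,,\qquad
 L=\frac1{H_*}\int\md^3x\left(3(H_*-H)\hat Y-u\hat\pi
 -w(3H_*u+V_{,\varphi})\chi\right).
\end{equation}

A {\em de Sitter background} is a solution with $\bar\pi=0$ and
$\bar\varphi=\varphi_*$ at a critical point of $V$. We write
$m^2=V_{,\varphi\varphi}(\varphi_*)$. On such a background $\rho$, $H$ and
$\omega$ are constant, and $w\propto\exp(3Ht)$. For $H_*=H$ the functional $L$
vanishes identically. {\em Hence $Q$ is conserved by the linear equations,
whatever $\cH^{(3)}$ is.} Classically, $Q$ is the Taub charge of the dilatation
isometry, familiar from linearization stability \cite{Moncrief}.

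Since $D^{(2)}_a$ generates Lie derivatives of the perturbations,
\begin{equation}\label{JS}
 Q=J+S(t)\,,\qquad J=\int\md^3x\left(Y\,x\cdot\nabla y
 +\Pi^{ab}\,x\cdot\nabla h_{ab}+\delta\pi\,x\cdot\nabla\chi\right),
\end{equation}
where $S(t)$ is the integral of a local quadratic density without explicit
dependence on $x$. The existence of a conserved quantity of this form is the
only consequence of (\ref{second}) that we use on de Sitter backgrounds.

\subsection{Mode equations}

On a de Sitter background, pure matter perturbations and pure tensor
perturbations each form an invariant symplectic subspace on which the linear
constraints vanish. In each of the two sectors the Hamiltonian has the form
$\frac12\int({\sf A}p^2+{\sf B}(\nabla\phi)^2+{\sf M}\phi^2)$, with
$({\sf A},{\sf B},{\sf M})$ equal to $(A_\varphi,B_\varphi,m^2M)$ or
$(A_T,B_T,0)$. Set $\md\eta=\sqrt{{\sf AB}}\,\md t$ and
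$z\propto({\sf B}/{\sf A})^{1/4}$, and denote $\eta$-derivatives by primes. The
Fourier modes $f$ of $z\phi$ obey
\begin{equation}\label{mode}
 f''+(k^2-U)f=0\,,\qquad U=\frac{z''}z-\frac{\sf M}{\sf B}\,.
\end{equation}
We use solutions whose Fourier transforms are smooth and have compact support
away from ${\bf k}=0$.

Restrict $Q$ to one sector. Its bilinear form is conserved, so its Hamiltonian
vector field takes a solution to a field that has constant symplectic product
with every solution. That field is again a solution. By (\ref{JS}), along a fixed
direction of ${\bf k}$ it is
\[
 \delta f=-k\,\partial_kf+{\sf a}f+{\sf b}f'\,,
\]
where ${\sf a}$ and ${\sf b}$ are polynomials in $k=|{\bf k}|$ with
$\eta$-dependent coefficients. For tensor modes they are $2\times2$ matrices.
They are still polynomial, because the transverse-traceless projector depends
only on the direction.

Inserting $\delta f$ in (\ref{mode}) gives
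\[
 \left(2k^2+{\sf a}''+2(U-k^2){\sf b}'+U'{\sf b}\right)f
 +\left(2{\sf a}'+{\sf b}''\right)f'=0\,.
\]
Both brackets vanish, and ${\sf a}$ can be eliminated. Let $X$ be the real part
of the normalized trace of ${\sf b}$, with odd powers of $k$ discarded. Then
\begin{equation}\label{GD}
 \cL X=4k^2(X'-1)\,,\qquad \cL=-\partial_\eta^3+4U\partial_\eta+2U'\,,\qquad
 X=\sum_{j=0}^dX_j(\eta)k^{2j}\,.
\end{equation}
All counterterms have been reduced to the polynomial $X$. The operator $\cL$ is
that of the Gelfand--Dikii recursion \cite{GD}. The next step adapts the pole
analysis known from the Korteweg--de Vries hierarchy \cite{AMM}.

\begin{lemma}\label{pole}
Let $U$ be smooth on an open interval with endpoint $\eta_0$, and let
$s=\eta-\eta_0$. Suppose that $s^2U\to\mu$ smoothly as $s\to0$, where
$\mu\neq j(j+1)$ for all integers $j\geq0$. If (\ref{GD}) has a solution, then
$U=\mu/s^2$ on the whole interval.
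\end{lemma}

\noindent{\em Proof.} Since $X=0$ is not a solution, we can take $X_d\neq0$.
Suppose that $d\geq1$. Comparing powers of $k$ gives
\begin{equation}\label{rec}
 X_d'=0\,,\qquad 4X_{j-1}'=\cL X_j+4\delta_{j1}\quad(1\leq j\leq d)\,,\qquad
 \cL X_0=0\,.
\end{equation}
If $s^{2j}F\to\kappa$ smoothly, then
\[
 s^{2j+3}\cL F\to4(2j+1)\big(j(j+1)-\mu\big)\kappa
\]
smoothly. Start from the constant $\kappa_0=X_d\neq0$ and integrate (\ref{rec}).
By l'H\^opital's rule, $s^{2j}X_{d-j}\to\kappa_j$ smoothly, with
\[
 \kappa_{j+1}=\frac{2j+1}{2j+2}\big(\mu-j(j+1)\big)\kappa_j\neq0\,.
\]
Then $s^{2d+3}\cL X_0$ has a non-zero limit, which contradicts $\cL X_0=0$.

So $d=0$, and (\ref{GD}) gives $X=s+\kappa$ with a constant $\kappa$ and
$2U+(s+\kappa)U'=0$. Multiplying by $s^3$ and letting $s\to0$ gives
$\mu\kappa=0$. Hence $\kappa=0$ and $(s^2U)'=0$. \hfill$\Box$

\subsection{Matter modes}\label{matter}

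By (\ref{sol}), the matter sector has $\eta=-\sqrt\omega\,\tau/H$, where
\begin{equation}\label{tau}
 z=(\hat ngw)^{1/4}\,,\qquad
 \tau=\frac13\int_w^\infty\frac{z^2}{w^2}\,\md w\,,
\end{equation}
and
\begin{equation}\label{Um}
 \eta^2U=\frac{\tau^2z_{,\tau\tau}}{z}
 -\frac{m^2}{H^2}\,\frac{\tau^2wn}{\hat ng}\,.
\end{equation}
By (\ref{limit}), $\tau w^{1/3}$ and $\tau z$ tend smoothly to one. Therefore
$\eta^2U\to2-m^2/H^2$ smoothly as $\eta\to0$. We call a de Sitter background
{\em generic} if
\[
 m^2/H^2\notin\{2-j(j+1):j\geq0\}=\{2,0,-4,-10,\ldots\}\,.
\]
If a generic background has a second-order extension, Lemma~\ref{pole} shows that
(\ref{Um}) equals $2-m^2/H^2$ for all $w$.

Suppose that this happens for two different values of $m^2/H^2$. The two
backgrounds may belong to one potential or to different ones. The functions of
$w$ in (\ref{Um}) are the same for both, so
\[
 \tau^2z_{,\tau\tau}=2z\,,\qquad \tau^2wn=\hat ng\,.
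\]
The first equation and $\tau z\to1$ give
\[
 z=\lambda/\tau\,,\qquad \lambda=1+\epsilon\tau^3\,,
\]
with a constant $\epsilon$. By (\ref{tau}), $\md(1/w)=3\,\md\tau/z^2$, which
integrates to $w=\lambda/\tau^3=\tau^{-3}+\epsilon$. Then
$\hat ng=z^4/w=\lambda^3/\tau$, and the second equation gives $n=\lambda^2$. It
follows that $e=\tau^6=(w-\epsilon)^{-2}$. Altogether,
\begin{equation}\label{family}
 \frac v{\sqrt\nu}=w-\epsilon\,,\qquad n=\lambda^2\,,\qquad
 \hat n=\lambda^3\,,\qquad g=(w-\epsilon)^{1/3}\,,\qquad
 \lambda=\frac w{w-\epsilon}\,.
\end{equation}
The two free functions have been reduced to one constant.

\subsection{Tensor modes}

For (\ref{family}) we have $A_T=\omega\lambda^2\tau^3$ and $B_T=\lambda/\tau$.
The tensor sector therefore has
$\md\eta=-(\sqrt{\omega\lambda}/H)\,\md\tau$ and $z\propto\lambda^{-1/4}/\tau$,
which give
\begin{equation}\label{UT}
 U=\frac{H^2}{\omega\lambda\tau^2}\left(2+\frac32\,\frac{\lambda-1}\lambda
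 +\frac{63}{16}\,\frac{(\lambda-1)^2}{\lambda^2}\right).
\end{equation}
At $\tau=0$ this has the exceptional value $\mu=2$, so Lemma~\ref{pole} does not
apply there. If $\epsilon\neq0$, however, there is a second singularity at the
real zero $\tau_0$ of $\lambda$.

The coefficients $X_j$ arise from (\ref{UT}) and $\eta(\tau)$ by finitely many
products, differentiations and integrations. They are thus analytic in $\tau$,
and continue along any path that avoids $\tau=0$ and the zeros of $\lambda$.
Continue them to the real interval between $0$ and $\tau_0$, passing around
$\tau=0$ on a small semicircle if $\tau_0<0$. On this interval $0<\lambda<1$, so
$\eta$ and $U$ are real and the real part of $X$ solves (\ref{GD}).

Near $\tau_0$ we have $\lambda_{,\tau}\to-3/\tau_0$. Hence
$s=\eta-\eta(\tau_0)$ satisfies
\[
 s^2=\frac{4\omega\tau_0^2}{81H^2}\,\lambda^3\,\big(1+O(\lambda)\big)\,,
\]
where the last factor is analytic in $\lambda$. So $s^2U$ is analytic in
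$|s|^{2/3}$, with limit $\frac{63}{16}\cdot\frac4{81}=\frac7{36}$.
Lemma~\ref{pole} gives $U=7/(36s^2)$ on the whole interval. This is bounded as
$\tau\to0$, whereas (\ref{UT}) is not. We conclude that $\epsilon=0$, that is,
\begin{equation}\label{trivial}
 n=1\,,\qquad g=w^{1/3}\,.
\end{equation}

\subsection{Exact constraints}

Conversely, assume (\ref{trivial}), and take any background along which $\omega$
is constant. This includes every de Sitter background, and in the case
(\ref{pure}) every background. Along it, $3H^2=\omega(\rho+\Lambda)$ with a
constant $\Lambda$. Consider
\begin{align}
 \tilde C={}&\frac{2\omega}{\sqrt{\det\tilde q}}
 \left(\tilde\pi^{ab}\tilde\pi_{ab}-\tfrac12(\tilde\pi^a_a)^2\right)
 +\frac{\pi^2}{2\sqrt{\det\tilde q}}\nonumber\\
 &+\sqrt{\det\tilde q}\left(-\tfrac12\tilde R
 +\tfrac\omega2\tilde q^{ab}\partial_a\varphi\partial_b\varphi+V+\Lambda\right).
 \label{exact}
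\end{align}
In terms of $\sqrt\omega\,\tilde\pi^{ab}$ and $\sqrt\omega\,\varphi$ this is the
Hamiltonian constraint of general relativity. That rescaling multiplies the
Poisson bracket by a constant, so $\tilde C$ and $D_a$ are exactly first class.

At unit lapse, (\ref{exact}) has a homogeneous solution with volume $w$,
momentum $\tilde P=-2wH/\omega$, and the given $\bar\varphi$ and $\bar\pi$. Its
linearization there is (\ref{C1}) and (\ref{eom}), with coefficients
(\ref{sol}) and (\ref{trivial}). Now substitute
\begin{equation}\label{canon}
 \tilde q_{ab}=\Big(\frac wv\Big)^{2/3}q_{ab}\,,\qquad
 \tilde\pi^{ab}=\Big(\frac vw\Big)^{2/3}
 \left(\pi^{ab}+\frac{\tilde P-P}{2v}\sqrt{\det q}\;q^{ab}\right),
\end{equation}
so that $\tilde E^a_i=(w/v)^{2/3}E^a_i$. This is a time-dependent canonical
transformation, generated by the diffeomorphism-invariant local functionals
$\int q_{ab}\pi^{ab}$ and $\int\sqrt{\det q}$. It preserves $D_a$ and locality,
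and it maps one background to the other. At linear order it leaves $y$, $h$,
$\hat Y$ and $\Pi$ unchanged. The result is an exactly first-class local system
whose linearization is the given one. We have proved the following.

\begin{theorem}\label{T1}
Consider an anomaly-free linear theory of the class of Sec.~\ref{class}, with
positive coefficients and the large-volume limit (\ref{limit}). The following
are equivalent.
\begin{enumerate}
\item[(a)] It has second-order extensions on two generic de Sitter backgrounds
with different values of $m^2/H^2$.
\item[(b)] $n=1$ and $g=w^{1/3}$, so that no inverse-triad correction remains
when $w$ is used as the volume.
\item[(c)] On every de Sitter background it is the linearization of an exactly
first-class local system.
\end{enumerate}
In the case (\ref{pure}) they are also equivalent to:
\begin{enumerate}
\item[(d)] On every background it is linearized general relativity, up to the
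transformation (\ref{canon}) and a change of time coordinate.
\end{enumerate}
\end{theorem}

By (\ref{dict}), condition (b) in the case (\ref{pure}) means $w=v/\sqrt\nu$ and
$\sigma=(v/w)^{2/3}$. Three correction functions therefore occur in such a
theory if and only if they satisfy (\ref{main}).

\subsection{Rolling backgrounds}

Inflation is not exactly de Sitter, and for $\bar\pi\ne0$ the cubic Hamiltonian
does contribute to (\ref{Qdot}). Its contribution is, however, proportional to
the departure from de Sitter space. This gives a lower bound on the
counterterms.

Suppose that (b) fails. Then on at least one of any two generic de Sitter
backgrounds with different $m^2/H^2$, one of the two sectors has no conserved
quantity of the form (\ref{JS}). Fix this background and sector, and an integer
$\ell$. Let ${\cal P}$ be the finite-dimensional space of translation-invariant
local quadratic forms with at most $\ell$ derivatives. Regard
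\[
 (J+S(t))[\Phi(t)]-(J+S(t'))[\Phi(t')]=0\,,
\]
for all $t$, $t'$ and all solutions $\Phi$ in the sector, as a system of linear
equations for the unknowns $S(t)\in{\cal P}$. Any solution would be smooth in
$t$ on the sector, because it is transported by the linear flow. So the system
has no solution.

Each equation involves finitely many unknowns, and an inconsistent system of
this kind has an inconsistent finite subsystem. There are thus finitely many
numbers $\gamma_i$, times $t_i$, $t_i'$ and solutions $\Phi_i$ such that
\begin{equation}\label{cert}
 \sum_i\gamma_i\Big((J+S(t_i))[\Phi_i(t_i)]-(J+S(t_i'))[\Phi_i(t_i')]\Big)=1
\end{equation}
for {\em every} function $S(t)$ with values in ${\cal P}$. Let $I$ be a compact
interval containing these times.

Now take a background for the same potential, with the same $v$ at the beginning
of $I$ and with small
\[
 \delta=\max_I\big(|\bar\pi|+|\bar\varphi-\varphi_*|\big)\,.
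\]
Suppose that it has a second-order extension on $I$ with at most $\ell$
derivatives, whose coefficients are bounded by ${\cal K}$. The coefficients of
the linear theory differ from their de Sitter values by $O(\delta)$, and the
linear constraints have full rank for ${\bf k}\ne0$. Hence there are solutions
of the linear equations and constraints that have the same Fourier support as
the $\Phi_i$ and differ from them by $O(\delta)$ on $I$, together with their
first ${\bf k}$-derivatives.

Insert the $S(t)$ of the extension in (\ref{cert}), with $H_*$ the de Sitter
value. Replacing the $\Phi_i$ by the new solutions changes the sum by
$O(\delta(1+{\cal K}))$. The new sum is $O(\delta{\cal K})$ by (\ref{Qdot}),
because the coefficients of $L$ are $O(\delta)$. Thus
$1\leq{\rm const}\cdot\delta(1+{\cal K})$, which proves the following.

\begin{theorem}\label{T2}
Suppose that condition (b) of Theorem~\ref{T1} fails. Then every generic de
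Sitter background, apart from at most one value of $m^2/H^2$, has the following
property. For each $\ell$ there are a compact time interval $I$ and a constant
$\kappa>0$ such that, for all sufficiently small $\delta$, every second-order
extension with at most $\ell$ derivatives has a coefficient of magnitude at
least $\kappa/\delta$ somewhere in $I$.
\end{theorem}

In particular, the anomaly cannot be cancelled on all rolling backgrounds by
counterterms that are continuous functions of the background variables. This
excludes counterterms polynomial in $\bar\pi$ and in derivatives of $V$, which is
the form they have at linear order.

\section{Discussion}

The criterion is easy to apply to published constraints. In the exact solution of
\cite{Han}, Eq.~(91) of that paper reads $w=v/(\nu-\frac12v\nu_{,v})$ in our
notation. With $\nu=v^2/w^2$ this gives $w_{,v}=w^2/v^2$, and (\ref{limit}) then
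gives $w=v$. These constraints satisfy (a) only if $\alpha=\nu=\sigma=1$.

The constraints of \cite{BHKS1,BHKS2} are meant to hold only to first order in
the corrections. The derivation of (\ref{family}) divides only by quantities
that are non-zero in the classical theory. It therefore applies unchanged to
truncated power series in $\hbar$, even if the number of derivatives grows with
the order. In Eqs.~(15) and (17) of \cite{BHKS2}, the terms
$\partial\partial\,\delta E$ and $\delta K\delta K$ carry just the factor
$\alpha$. This means $g=\alpha v^{1/3}$ and $\hat n=\alpha w^2/v^2$. With
(\ref{dict}) and (\ref{family}) we obtain
\[
 w-\epsilon=\alpha^3v\,,\qquad (\alpha^3v)_{,v}=\alpha^{-1/2}\,,\qquad
 \alpha^7=1+\frac\epsilon{\alpha^3v}\,.
\]
To first order, the second equation requires $\alpha-1\propto v^{-7/6}$ and the
third requires $\alpha-1=\epsilon/(7v)$. So $\epsilon=0$ and
$\alpha=\nu=\sigma=1$. Every non-trivial member of this family, on which the
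spectra and bounds of \cite{BC,BCT} are based, is anomalous at second order in
the sense of Theorems~\ref{T1} and \ref{T2}. Holonomy corrections do not help
to retain non-trivial $n$ or $g$, since $H(\rho)$ was arbitrary throughout.

Several earlier results are related to ours. The uniqueness theorem of
\cite{HKT} starts from the full undeformed algebra and does not allow
background-dependent coefficients. Tibrewala \cite{Tib} absorbed an inverse-triad
deformation of the spherically symmetric brackets by a canonical transformation,
and \cite{BBBD} discusses such redefinitions more generally. Those papers remove
the deformation of the algebra, whereas here consistency removes the correction
from the dynamics. That prescribed, non-dynamical couplings can conflict with
the Bianchi identity is known \cite{Kostelecky}. So is the use of Killing
parameters to obstruct cubic interactions, as in \cite{JLT}. The exceptional
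masses are those for which de Sitter space is reflectionless and has additional
local charges \cite{CM}. To our knowledge, the reduction of the second-order
anomaly problem to (\ref{GD}) and the two theorems are new.

The result has definite limits. It assumes the classical phase space and
diffeomorphism constraint, a linear theory of the form (\ref{ansC}) and
(\ref{ansH}), locality, and the limit (\ref{limit}). It does not exclude
counterterms that are singular at $\bar\pi=0$, such as those obtained by using
the scalar field as a clock in the manner of \cite{EFT}; Theorem~\ref{T2} says
how singular they must at least be. It does not decide whether pure holonomy
corrections extend on rolling backgrounds. Nor does it contradict the suggestion
in \cite{Source} that covariance is restored once the additional variables of a
quantum state are kept. It does show that non-trivial inverse-triad corrections
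of this class, if they are to be consistent around de Sitter space, require such
new variables, non-locality, a deformed diffeomorphism constraint, or the loss
of the first-class property.

\end{document}
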